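\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CMV}{\mathrm{CMV}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
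\numberwithin{equation}{section}

\begin{document}

\title[Ablowitz--Ladik on every leaf]{Beyond CMV: the Ablowitz--Ladik hierarchy is integrable on every symplectic leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Nenciu showed that the CMV matrices of fixed determinant form a symplectic leaf of the Gelfand--Dikij bracket on $GL(n,\Cx)$ and found action/angle variables for the Ablowitz--Ladik hierarchy on it. We prove that the hierarchy is Liouville integrable on every leaf of this bracket. On a dense open set, each irreducible unitary leaf is the symplectic product of a CMV leaf with cylinders that do not move; the additional integrals are rational. Indeed, the CMV matrices form a direct factor of the Poisson manifold of all unitary matrices for which $e_1$ is cyclic.

We also construct action/angle variables on every leaf of every compact connected Lie group with its standard bracket, and identify them with the long-time asymptotics of the flows.
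\end{abstract}

\maketitle

\section{Introduction}

CMV matrices make up one of the smallest symplectic leaves of the unitary group, so small that the eigenvalues alone provide a complete set of commuting integrals. The purpose of this paper is to treat all the other leaves. We begin by describing the unitary ones.

\begin{definition}\label{D:leaf}
For $\alpha$ in the open unit disk $\D$, let $\rho=\rho_\alpha=\sqrt{1-|\alpha|^2}$ and
$$
\Xi(\alpha)=\begin{bmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{bmatrix}.
$$
Let $\Theta_p(\alpha)$ be the $n\times n$ identity matrix with $\Xi(\alpha)$ inserted in rows and columns $p,p+1$. Fix a permutation $w$, a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ in the transpositions $s_p=(p,p+1)$, and a diagonal unitary matrix $D$. The associated \emph{leaf} is the set of matrices
\begin{equation}\label{E:word}
U=\Theta_{i_1}(\alpha_1)\cdots\Theta_{i_\ell}(\alpha_\ell)\,D,\qquad \alpha_1,\ldots,\alpha_\ell\in\D .
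\end{equation}
We call $w$ and the leaf \emph{irreducible} if every $s_p$ occurs.
\end{definition}

A reducible leaf consists of block-diagonal matrices and is a product of irreducible leaves of smaller size. For an irreducible leaf, $n-1\leq\ell\leq n(n-1)/2$. The CMV matrices \cite{CMV} have $\ell=n-1$: one takes the odd indices first, then the even ones, and puts the last, unimodular, Verblunsky coefficient into $D$. Generic unitary matrices lie at the other extreme. We write $\CMV$ for the manifold of $n\times n$ CMV matrices and $\CMV_\delta$ for those of determinant $\delta$.

\begin{definition}
The \emph{Ablowitz--Ladik hierarchy} consists of the flows generated by the Hamiltonians $\Im\tr f(B)$, with $f$ a polynomial, in the Gelfand--Dikij bracket \eqref{E:GD}. It is \emph{Liouville integrable} on a symplectic leaf of dimension $2d$ if, on a dense open invariant subset, it has $d$ Poisson commuting integrals that are independent on a dense set.
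\end{definition}

Killip and Nenciu \cite{KN} and Li \cite{Li05} proved that $\CMV_\delta$ is a symplectic leaf. The paper \cite{KN} also gives action/angle variables, long-time asymptotics, and the scattering map on this leaf. We will show that Liouville integrability holds on \emph{every} leaf of $GL(n,\Cx)$, and will obtain action/angle variables on every unitary leaf. Below we go through the sections in order, describing the results and the work that precedes them.

Section~\ref{s2} collects the known facts that we need.

In Section~\ref{s3}, we study the reduction $U\mapsto\C(U)$ of a unitary matrix with cyclic vector $e_1$ to CMV form. We complete it to an explicit Poisson diffeomorphism
$$
\{U\in\U(n): e_1\text{ is cyclic}\}\longrightarrow \CMV\times\U(n-1),
$$
where the right-hand side carries a product bracket (Theorem~\ref{T:split}). That $\C$ is a Poisson map is essentially contained in Gekhtman and Nenciu \cite{GN}, who follow Faybusovich and Gekhtman \cite{FG}. Our contribution is the commuting complement. For real symmetric matrices, Chernyakov, Sharygin, and Talalaev \cite{CST} recently obtained a dynamical counterpart: the Lanczos map intertwines the full and tridiagonal Toda flows, and the former can be reconstructed from the latter.

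In Section~\ref{s4}, we show that a dense open part of each irreducible leaf is symplectomorphic to
$$
\CMV_\delta\times(T^*S^1)^{\ell-n+1},
$$
with the hierarchy acting on the first factor only (Theorem~\ref{T:normal}). This gives Liouville integrability with rational integrals.

The model for such a result is the theorem of Deift, Li, Nanda, and Tomei \cite{DLNT} on the Toda flow on a \emph{generic} co-adjoint orbit. Gekhtman and Shapiro \cite{GS} extended that theorem to simple Lie algebras, and noted the natural question of what happens on each leaf. Generic leaves for related flows are treated in \cite{DLT,Li97}, and minimal leaves of simple groups in \cite{HKKR}. The closest result we know for arbitrary leaves is that of Reshetikhin \cite{Resh}, who proved degenerate (non-commutative) integrability for the holomorphic standard bracket on a complex simple group. There the additional integrals need not commute, and action/angle variables come from a local existence theorem.

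Our proof follows the Givens reduction to Hessenberg form one rotation at a time. The underlying combinatorics is the cyclic shift argument of \cite{DL,GP}. The merging of repeated letters is also known to give log-canonical charts on braid varieties; see \cite{Cheah}.

In Section~\ref{s5}, we give a second construction, which applies to non-unitary leaves and to all complex reductive groups (Theorem~\ref{T:wave}). The map we use is a group version of the linearizing coordinates for Toda flows developed by Leite, Saldanha, Mart\'inez Torres, and Tomei \cite{LST,LSMT,MT}. The new point is that, in factorization parameters, it is symplectic on each leaf. The idea of evaluating a conserved bracket at infinite time is taken from \cite[\S8]{KN}.

Section~\ref{s6} contains the consequences: action/angle variables on all leaves of all compact connected groups, integrability on all leaves of $GL(n,\Cx)$, and long-time asymptotics and scattering.

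In Section~\ref{s7}, we ask whether the restriction to a dense open set can be dropped for unitary leaves. For the product decomposition it cannot, unless $\ell=n-1$. For the existence of smooth commuting integrals it can.

\section{Lie Structure.}\label{s2}

Let $\LL=\LL(n)$ be the group of lower triangular matrices with positive diagonal, $\BB$ the group of invertible upper triangular matrices, and $T$ the group of diagonal unitary matrices. We write $\TT=\R/2\pi\mathbb Z$ and identify $w$ with the matrix $e_j\mapsto e_{w(j)}$.

Let $\pi$ be the projection onto the Lie algebra of $\LL$ along the anti-Hermitian matrices, let $R=2\pi-\mathrm{Id}$, and let $\langle X,Y\rangle=\Im\tr(XY)$. If $X,Y$ are the gradients of $\phi,\psi$ in this pairing, the Gelfand--Dikij bracket is
\begin{equation}\label{E:GD}
\{\phi,\psi\}(B)=\tfrac12\langle R(XB),YB\rangle-\tfrac12\langle R(BX),BY\rangle .
\end{equation}
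The flow of $\phi$ is defined by $\dot\psi=\{\phi,\psi\}$. By \cite[\S4]{KN}, it reads
\begin{equation}\label{E:HV}
\dot B=B\pi(XB)-\pi(BX)B=[B,\pi(BX)]+B\,\pi([X,B]).
\end{equation}
If $\phi$ is a class function and $Z(B)=BX$, the solution is
\begin{equation}\label{E:flow}
B(t)=Q(t)^{-1}BQ(t),\quad\text{where $Q(t)$ is unitary and } e^{-tZ(B)}\in Q(t)\LL .
\end{equation}
Multiplication is a Poisson map, $\U(n)$ and $\LL$ are Poisson submanifolds, and translations by $T$ preserve the bracket \cite{STS,LW}.

For $\alpha=u+iv\in\D$, let
$$
\omega(\alpha)=\rho^{-2}\,du\wedge dv=d\arg\alpha\wedge d\log\rho .
$$
Our sign convention is that this form corresponds to $\{u,v\}=\rho^2$. Let $\omega_{AL}$ be the sum of $\omega$ over the first $n-1$ Verblunsky coefficients of a CMV matrix.

\begin{theorem}[{\cite[\S\S4--5]{KN}, \cite{Li05}}]\label{T:KN}
$\CMV_\delta$ is a symplectic leaf, with form $\omega_{AL}$.
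\end{theorem}

\begin{theorem}[Soibelman \cite{Soi}, Lu--Weinstein \cite{LW}; see also \cite{Lu}]\label{T:Soi}
Formula \eqref{E:word} defines a diffeomorphism of $\D^\ell\times T$ onto $K_w=\U(n)\cap\BB w\BB$. The symplectic leaves of $\U(n)$ are the sets of Definition~\ref{D:leaf}. The leaf with data $w,D$ equals
$$
\U(n)\cap\LL wD\LL=\U(n)\cap\LL^\dagger wD\LL^\dagger,
$$
and its symplectic form is $\Omega_w=\sum_k\omega(\alpha_k)$.
\end{theorem}

We will regard $\Omega_w$ as a 2-form on all of $K_w$. It is the pull-back of a leaf form under $U\mapsto UD^{-1}$, so it does not depend on the reduced expression.

\section{CMV as a Direct Factor.}\label{s3}

Let $\mathcal U$ be the set of unitary matrices for which $e_1$ is cyclic. Each $U\in\mathcal U$ has a unique representation
\begin{equation}\label{E:house}
U=W\,\C(U)\,W^\dagger,\qquad \C(U)\in\CMV,\quad W=1\oplus W_0,\quad W_0\in\U(n-1).
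\end{equation}
The columns of $W$ come from applying Gram--Schmidt to $e_1,Ue_1,U^{-1}e_1,\ldots$; see \cite[\S\S2--3]{KN}. Thus $(\C,W_0)$ are global coordinates on $\mathcal U$. We will replace $W_0$ by a coordinate that is adapted to the bracket.

\begin{definition}
Let $P_1(z),\ldots,P_n(z)$ be the first row of the adjugate of $z-B$. The polynomial $P_1$ has degree $n-1$ and the others have smaller degree. Let $M(B)$ be the $(n-1)\times(n-1)$ matrix whose columns list the coefficients of $P_2,\ldots,P_n$. When it is invertible, define $V(B)\in\U(n-1)$ by
$$
M(B)\in V(B)\,\LL(n-1).
$$
\end{definition}

The matrix $M(B)$ is singular precisely when $e_1^T(z-B)^{-1}v\equiv0$ for some $v\neq0$. So for unitary $U$, it is invertible precisely when $U\in\mathcal U$.

\begin{lemma}\label{L:diffeo}
The map $(\C,V):\mathcal U\to\CMV\times\U(n-1)$ is a diffeomorphism.
\end{lemma}

\begin{proof}
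By \eqref{E:house}, $M(U)=M(\C)W_0^\dagger$. The relation $M(\C)W_0^\dagger\in V\LL(n-1)$ is equivalent to $M(\C)^{-1}V\in W_0^\dagger\LL(n-1)$. For any $\C$ and $V$, this determines $W_0$ uniquely and smoothly.
\end{proof}

\begin{lemma}\label{L:commute}
Functions of $\C$ Poisson commute with functions of $V$, and $\C:\mathcal U\to\CMV$ is a Poisson map.
\end{lemma}

\begin{proof}
The Verblunsky coefficients are smooth functions of the moments $(U^k)_{11}$. So it suffices to consider functions of $\C$ of the form $\psi(B)=\Im g(B)_{11}$ with $g$ a polynomial. Let $P=e_1e_1^T$ and $X=\nabla\psi$. For $g(z)=cz^k$ we have $X=c\sum_{j=0}^{k-1} B^jPB^{k-1-j}$. Hence, in general,
$$
[X,B]=[P,g(B)].
$$
This matrix is supported in the first row and column, so $\pi([X,B])$ is supported in the first column.

Consider the two terms on the right of \eqref{E:HV}. The second changes only the first column of $B$. The $P_k$ are cofactors obtained by deleting that column, so they are unaffected. The first term is tangent to the conjugations $B\mapsto l^{-1}Bl$ with $l\in\LL$. These replace $M$ by $l_{11}^{-1}Ml'$, where $l'\in\LL(n-1)$ is the lower right corner of $l$. So neither term changes $V$, which proves the first claim.

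For two such functions, \eqref{E:HV} and the same support property give
$$
\{\psi_1,\psi_2\}=\bigl\langle[X_2,B],\,\pi(BX_1)P\bigr\rangle+\bigl\langle X_2B,\,\pi([X_1,B])P\bigr\rangle .
$$
Now $\pi(Y)P=(Y+Y^\dagger)P-\Re(Y_{11})P$ for every $Y$. This expression, like the gradients $X_j$, is equivariant under conjugation by $1\oplus W_0$. Therefore $\{\psi_1,\psi_2\}$ takes the same value at $U$ and at $\C(U)$. As $\CMV$ is a Poisson submanifold, the second claim follows.
\end{proof}

\begin{theorem}\label{T:split}
There is a Poisson structure on the manifold $\U(n-1)$ for which $(\C,V)$ is a Poisson diffeomorphism of $\mathcal U$ onto the product $\CMV\times\U(n-1)$. The Ablowitz--Ladik hierarchy acts on the first factor only.
\end{theorem}

\begin{proof}
In view of the lemmas, we need only show that $F=\{h_1\circ V,h_2\circ V\}$ depends on $V$ alone. By the Jacobi identity, $F$ commutes with all functions of $\C$. Their Hamiltonian vector fields span the tangent spaces of the connected manifolds $\CMV_\delta\times\{V\}$, so $F$ depends only on $\delta$ and $V$. Right multiplication by $\diag(e^{is},1,\ldots,1)$ preserves both the bracket and $M$, while it multiplies $\delta$ by $e^{is}$. Thus $F$ does not depend on $\delta$. The last claim holds because $\tr f(U)=\tr f(\C(U))$.
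\end{proof}

\section{Symplectic Reduction to CMV Shape.}\label{s4}

We will make repeated use of two identities. For $|d_1|=|d_2|=1$ and any real function $\tau$,
\begin{gather}
\diag(d_1,d_2)\,\Xi(\alpha)=\Xi(d_2\alpha/d_1)\diag(d_2,d_1),\label{E:pass}\\
\omega(e^{i\tau}\alpha)=\omega(\alpha)+d\tau\wedge d\log\rho_\alpha .\label{E:rot}
\end{gather}
The next lemma shows how a cylinder splits off when two factors are merged.

\begin{lemma}\label{L:fuse}
For $\gamma,\beta\in\D$ with $\gamma\neq\bar\beta$, define $(\eta,\varphi,q)\in\D\times\TT\times\R$ by
$$
\Xi(\gamma)\Xi(\beta)=\Xi(\eta)\diag(e^{i\varphi},-e^{-i\varphi}),\qquad q=\log\frac{\rho_\gamma}{\rho_\beta\rho_\eta}.
$$
This is a diffeomorphism onto $\D\times\TT\times\R$, and $\omega(\gamma)+\omega(\beta)=\omega(\eta)+d\varphi\wedge dq$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{-i\varphi}\eta$ and $y=\log(\rho_\gamma/\rho_\beta)$. The matrix identity says
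\begin{equation}\label{E:zeta}
\zeta=\gamma\beta+\rho_\gamma\rho_\beta,\qquad \rho_\zeta e^{i\varphi}=\rho_\gamma\bar\beta-\gamma\rho_\beta ,
\end{equation}
and the last expression vanishes only when $\gamma=\bar\beta$. From \eqref{E:zeta},
\begin{equation}\label{E:inv}
\frac{\gamma}{\rho_\gamma}=e^{i\varphi}\,\frac{\zeta-e^{-y}}{\rho_\zeta},\qquad
\frac{\beta}{\rho_\beta}=e^{-i\varphi}\,\frac{e^{y}-\zeta}{\rho_\zeta}.
\end{equation}
Conversely, given any $(\zeta,\varphi,y)$, define $\gamma,\beta$ by \eqref{E:inv}. Then $\rho_\gamma^{-2}=e^{-y}S$ and $\rho_\beta^{-2}=e^{y}S$, where $S=2(\cosh y-\Re\zeta)/\rho_\zeta^2$, and substitution gives back \eqref{E:zeta}. So the map is a diffeomorphism.

Multiplication $\D\times\D\to\U(2)$ is a Poisson map. By Theorem~\ref{T:Soi}, $\varphi$ is constant on the two-dimensional leaves of $\U(2)$, whose form is $\omega(\eta)$. Hence $\{\varphi,\zeta\}=0$ and $\{\Re\zeta,\Im\zeta\}=\rho_\zeta^2$. Next, $\{\,\cdot\,,y\}$ is differentiation along $(\gamma,\beta)\mapsto(e^{is}\gamma,e^{-is}\beta)$, so \eqref{E:zeta} gives $\{\zeta,y\}=0$ and $\{\varphi,y\}=1$. The symplectic form is therefore $\omega(\zeta)+d\varphi\wedge dy$. Now apply \eqref{E:rot}.
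\end{proof}

We turn to the algorithm. Its goal is the cycle $c=s_1\cdots s_{n-1}$, which has $c(k)=k+1$ for $k<n$ and corresponds to Hessenberg matrices.

Let $w\neq c$ be irreducible and let $j<n$ be the first index with $w(j)\neq j+1$. Irreducibility rules out $w(j)=1$, so $w(j)=p+1$ with $p>j$. As $w^{-1}(p)>j$, the permutation $v=s_pw$ is shorter than $w$. Thus each $U\in K_w$ is uniquely $\Theta_p(\beta)U_1$ with $U_1\in K_v$. One step of the algorithm is
\begin{equation}\label{E:step}
U\longmapsto U'=U_1\Theta_p(\beta)=\Theta_p(\beta)^{-1}U\Theta_p(\beta).
\end{equation}
Since $p\geq2$, this conjugation fixes $e_1$ and so preserves its spectral measure. By \eqref{E:pass},
$$
D\,\Theta_p(\beta)=\Theta_p(\beta')D',\qquad \beta'=\beta D_{p+1,p+1}/D_{pp},\quad D'=s_pDs_p .
$$
There are two cases. In both, $\Pi$ denotes a product of factors $\Theta$ along a reduced expression.

\emph{Case A: $vs_p$ is longer than $v$.} Put $w'=vs_p$. Then $U=\Theta_p(\beta)\Pi D$ and $U'=\Pi\,\Theta_p(\beta')D'$. So $U\mapsto U'$ is a diffeomorphism $K_w\to K_{w'}$ taking leaves onto leaves.

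\emph{Case B: $vs_p$ is shorter than $v$.} Put $w'=v$. Then $U=\Theta_p(\beta)\Pi\,\Theta_p(\gamma)D$. If $\gamma\neq\overline{\beta'}$, Lemma~\ref{L:fuse} applied to $(\gamma,\beta')$ gives
\begin{equation}\label{E:caseB}
U'=\Pi\,\Theta_p(\eta)D'',\qquad D''=\diag(1,\ldots,e^{i\varphi},-e^{-i\varphi},\ldots,1)D',
\end{equation}
with $e^{i\varphi}$ in position $p$. Moreover, $U\mapsto(U',\varphi,q)$ is a diffeomorphism of the set $\{\gamma\neq\overline{\beta'}\}$ onto $K_{w'}\times\TT\times\R$.

In both cases $w'$ is irreducible, agrees with $w$ on $1,\ldots,j-1$, and has $w'(j)=w(j)-1$. So we reach $c$ after finitely many steps. Case~A preserves the length and Case~B lowers it by one. Hence Case~B occurs exactly
$$
m=\ell-n+1
$$
times.

Because $D''$ depends on $\varphi$, a step of type B spreads one leaf over a circle of leaves. For this reason the induction must be carried out on the whole of $K_w$. Write $D=\diag(e^{i\tau_1},\ldots,e^{i\tau_n})$.

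\begin{prop}\label{P:ind}
For each irreducible $w$ there is an open set $K_w^\circ\subseteq K_w\cap\mathcal U$ that is dense in each leaf of $K_w$ and equals $K_w$ if $m=0$. On it there are smooth functions $\varphi_k$ with values in $\TT$, and $q_k,f_k$ with values in $\R$, such that
\begin{equation}\label{E:ind}
\Omega_w=\C^*\omega_{AL}+\sum_{k=1}^m d\varphi_k\wedge dq_k+\sum_{k=1}^n d\tau_k\wedge df_k
\end{equation}
and $(\C,D,\varphi,q)$ is a diffeomorphism of $K_w^\circ$ onto
$$
\{(\C,D)\in\CMV\times T:\det\C=\det(wD)\}\times\TT^m\times\R^m .
$$
\end{prop}

\begin{proof}
We argue by induction on the number of steps remaining. Write $\equiv$ for equality modulo forms of the type $\sum d\tau_k\wedge df_k$.

Let $w=c$. Conjugate $U$ by the diagonal matrix with entries $e^{-i(\tau_1+\cdots+\tau_{k-1})}$, which fixes $e_1$. By \eqref{E:pass}, the result is
$$
\Theta_1(\alpha_1')\cdots\Theta_{n-1}(\alpha_{n-1}')\diag(1,\ldots,1,\det D),\qquad \alpha_k'=e^{-i(\tau_1+\cdots+\tau_k)}\alpha_k .
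$$
This is the standard factorization of the unitary Hessenberg matrix whose spectral measure has Verblunsky coefficients $\alpha_1',\ldots,\alpha_{n-1}',\overline{\det D}$; see \cite[\S10]{Simon}. These are therefore the coefficients of $\C(U)$, and the claims follow from \eqref{E:rot}.

In Case A, \eqref{E:rot} gives $\Omega_w(U)\equiv\Omega_{w'}(U')$, and the $\tau_k$ are merely permuted. So we may pull everything back from $K_{w'}^\circ$.

In Case B, let $K_w^\circ$ be the set where $\gamma\neq\overline{\beta'}$ and $U'\in K_{w'}^\circ$. For fixed $D,\varphi,q$, the matrix $U'$ runs over a whole leaf of $K_{w'}$, so $K_w^\circ$ is dense in each leaf. By \eqref{E:rot} and Lemma~\ref{L:fuse},
$$
\Omega_w(U)\equiv\Omega_{w'}(U')+d\varphi\wedge dq .
$$
Insert \eqref{E:ind} for $w'$, and denote its last sum by $\sum d\tau_k''\wedge df_k'$. By \eqref{E:caseB},
$$
\sum_k d\tau_k''\wedge df_k'\equiv d\varphi\wedge d(f_p'-f_{p+1}').
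$$
Thus \eqref{E:ind} holds if we keep the $m-1$ pairs coming from $U'$ and set
$$
\varphi_m=\varphi,\qquad q_m=q+f_p'(U')-f_{p+1}'(U').
$$
Shifting $q$ by a function of $U'$ is a diffeomorphism of $K_{w'}^\circ\times\TT\times\R$. Also, $(D'',\varphi)$ and $(D,\varphi)$ determine one another smoothly, and $\det(w'D'')=\det(wD)$. This proves the last claim.
\end{proof}

\begin{lemma}\label{L:rat}
There are rational functions $R_k$ of the entries of $U$ with $e^{i\varphi_k}=R_k/|R_k|$.
\end{lemma}

\begin{proof}
Any $Y\in\BB w\BB$ can be written $n_1w\Delta n_2$ with $n_1,n_2\in\BB$ unipotent and $\Delta=\Delta(Y)$ diagonal. The entries of $\Delta$ are the pivots of Gaussian elimination, so they are rational in $Y$. Suppose that $Y=b^{-1}Ub$ with $b\in\LL^\dagger$. By Theorem~\ref{T:Soi}, $D$ consists of the phases of $\Delta(Y)$.

We imitate \eqref{E:step} by a rational step. With $j,p$ as above, the $(p+1,j)$ entry is non-zero throughout $\BB w\BB$. Let $E$ be the identity matrix with the block
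$\bigl[\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\bigr]$ in rows and columns $p,p+1$, where $x=Y_{pj}/Y_{p+1,j}$. Put $Y'=E^{-1}YE$.

As $bE\in\LL^\dagger s_p$, its QR factorization has the form $bE=\Theta_p(\tilde\beta)b'$ with $b'\in\LL^\dagger$. Then
$$
\Theta_p(\tilde\beta)^{-1}\Theta_p(\beta)U_1=b'\,(E^{-1}Y)\,b^{-1}.
$$
If $\tilde\beta\neq\beta$, the left side lies in $\BB w\BB$. The right side does not, because $(E^{-1}Y)_{p+1,j}=0$. Hence $\tilde\beta=\beta$ and $Y'=(b')^{-1}U'b'$.

Starting from $Y=U$, we thus obtain at every stage a matrix that is rational in the original $U$ and is $\LL^\dagger$-conjugate to the current unitary matrix. At a step of type B, \eqref{E:caseB} shows that $e^{i\varphi}$ is the phase of $\Delta(Y')_{pp}/\Delta(Y)_{p+1,p+1}$.
\end{proof}

\begin{theorem}\label{T:normal}
Let $\Sigma$ be an irreducible leaf of $\U(n)$ with dimension $2\ell$ and determinant $\delta$, and let $m=\ell-n+1$. There is a dense open subset $\Sigma^\circ$, invariant under the Ablowitz--Ladik hierarchy, for which
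$$
(\C,\varphi,q):\Sigma^\circ\longrightarrow\Bigl(\CMV_\delta\times\TT^m\times\R^m,\ \omega_{AL}+\sum d\varphi_k\wedge dq_k\Bigr)
$$
is a symplectomorphism. The hierarchy acts on $\CMV_\delta$ in the usual way and fixes $\varphi$ and $q$.

In particular, the hierarchy is Liouville integrable on every leaf of $\U(n)$, with integrals that are rational in the real and imaginary parts of the entries.
\end{theorem}

\begin{proof}
Put $\Sigma^\circ=\Sigma\cap K_w^\circ$ and fix $D$ in Proposition~\ref{P:ind}. The Hamiltonians depend only on $\C$ and their flows on $\CMV_\delta$ are complete. This gives both the description of the flows and the invariance of $\Sigma^\circ$. As integrals, take $\cos2\varphi_1,\ldots,\cos2\varphi_m$ together with $n-1$ independent functions among $\Re\tr U^k$ and $\Im\tr U^k$. For a reducible leaf, do this in each block.
\end{proof}

\section{Canonical Coordinates.}\label{s5}

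The argument of this section is the same for all groups, so we give it in general. Let $K$ be a compact connected Lie group with maximal torus $T$, and let $G$ and $H=TA$ be their complexifications. Let $N_\pm$ be opposite maximal unipotent subgroups normalized by $H$, and put $\LL=AN_-$ and $B_-=T\LL$. For $K=\U(n)$, the group $A$ consists of the positive diagonal matrices and $N_+$ is upper triangular.

In place of $\tr(XY)$, take any invariant symmetric complex bilinear form $(X,Y)$ that is negative definite on the Lie algebra of $K$. Then \eqref{E:GD} defines the standard bracket, with $XB$ and $BX$ read as the two invariant gradients, and \eqref{E:flow} remains valid with $Q(t)\in K$ \cite{STS}.

Let $\chi_p:H\to\Cx^*$ be the simple roots. Let $\iota_p:SL(2,\Cx)\to G$ be the associated homomorphisms, which take $SU(2)$ into $K$ and upper unipotent matrices into $N_+$. Let $h_p$ be the coroots and put $\kappa_p=\frac12(h_p,h_p)$; for $\U(n)$ this is $1$. Set
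$$
g_p(\alpha)=\iota_p\begin{bmatrix}\bar\alpha&\rho\\-\rho&\alpha\end{bmatrix},\qquad
x_p(\theta,r)=\iota_p\begin{bmatrix}e^{-i\theta}&e^{r}\\0&e^{i\theta}\end{bmatrix}.
$$

The general form of Theorem~\ref{T:Soi} (same references) says that the leaves of $K$ are
\begin{equation}\label{E:genleaf}
\Sigma=\{g_{i_1}(\alpha_1)\cdots g_{i_\ell}(\alpha_\ell)D:\alpha_k\in\D\}=K\cap\LL\dot w\LL ,
\end{equation}
with global coordinates $\alpha_k$ and form $\sum\kappa_{i_k}\omega(\alpha_k)$. Here $s_{i_1}\cdots s_{i_\ell}$ is reduced, $D\in T$, and $\dot w$ is the point with all $\alpha_k=0$. For $\U(n)$, these $\alpha_k$ agree up to sign with those in \eqref{E:word}.

The leaves of $\LL$ are the dressing orbits $\cO=\LL\cap KbK$, and multiplication $K\times\LL\to G$ is a Poisson diffeomorphism \cite{STS,LW}. So the leaves of $G$ are
\begin{equation}\label{E:S}
\cS=\Sigma\,\cO=\LL\dot w\LL\cap K\cO K,\qquad \omega_\cS=\sum\kappa_{i_k}\omega(\alpha_k)+\omega_\cO .
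\end{equation}

Fix such a leaf. Let $J=\{i_1,\ldots,i_\ell\}$. Let $W_J$ be the group generated by the $s_p$ with $p\in J$, and $T_J\subseteq T$ the torus generated by the corresponding coroots. Put $\cM=TN_+\cap\LL\dot w\LL$. Since $x_p\in\LL g_p(0)\LL$ and the expression is reduced,
$$
X(\theta,r)=x_{i_1}(\theta_1,r_1)\cdots x_{i_\ell}(\theta_\ell,r_\ell)\,D\in\cM .
$$
The $T$-component $\tau(\theta)$ of this element depends only on $\theta$, and $\tau$ is a submersion of $\TT^\ell$ onto $T_JD$.

\begin{lemma}\label{L:M}
The map $(\theta,r)\mapsto X(\theta,r)$ is a diffeomorphism of $\TT^\ell\times\R^\ell$ onto an open subset of full measure in $\cM$. The map $X\mapsto XB_-$ embeds $\cM$ as an open subset of the Schubert cell $\cY=B_-\dot wB_-/B_-$. If $u\in W_J$ and $u\neq1$, then $\cM\cap T(N_+\cap u^{-1}N_+u)$ is a null set in $\cM$.
\end{lemma}

\begin{proof}
Write $X=\nu\tau$ with $\nu\in N_+$ and $\tau\in T$. The double coset $B_-\dot wB_-$ is the disjoint union of the sets $\LL\dot w\LL\tau^{-1}$. So $X\mapsto\nu$ identifies $\cM$ with $N_+\cap B_-\dot wB_-$, which is a Zariski open subset of $\cY\cong\Cx^\ell$. Moving the diagonal factors in $X(\theta,r)$ to the right gives
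$$
\nu=\iota_{i_1}\begin{bmatrix}1&z_1\\0&1\end{bmatrix}\cdots\,\iota_{i_\ell}\begin{bmatrix}1&z_\ell\\0&1\end{bmatrix},
$$
where $z_k$ is $e^{r_k-i\theta_k}$ times a Laurent monomial in $e^{i\theta_1},\ldots,e^{i\theta_{k-1}}$. Thus $(\theta,r)\mapsto z$ is a diffeomorphism onto $(\Cx^*)^\ell$. By \cite[\S1]{BZ}, $z\mapsto\nu$ is an isomorphism of $(\Cx^*)^\ell$ onto a Zariski open subset of $N_+\cap B_-\dot wB_-$.

Finally, $u$ makes some simple root $\chi_p$ with $p\in J$ negative. The corresponding additive character of $N_+$ then vanishes on $N_+\cap u^{-1}N_+u$. Its value at $\nu$ is $\sum_{i_k=p}z_k$, which vanishes only on a null set.
\end{proof}

We call an element of $G$ \emph{regular} if it is conjugate to some $\Lambda\in H$ whose centralizer is $H$. In $GL(n,\Cx)$, this means that the eigenvalues are distinct. For $b\in\LL$, let $[b]$ denote its $A$-component.

\begin{definition}\label{D:Psi}
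Let $X\in\cM$ have $T$-component $\tau$, let $b\in\cO$, and suppose that $\Lambda=\tau[b]$ is regular. There are unique $n_\pm\in N_\pm$ with
$$
X[b]=n_+^{-1}\Lambda n_+,\qquad \tau b=n_-\Lambda n_-^{-1}.
$$
Factor $n_-n_+=Ql^{-1}$ with $Q\in K$ and $l\in\LL$. The \emph{wave map} is
\begin{equation}\label{E:Psi}
\Psi(X,b)=Q^{-1}\,\tau b\,Q=l^{-1}X[b]\,l .
\end{equation}
We abbreviate $\Psi(X(\theta,r),b)$ to $\Psi(\theta,r,b)$.
\end{definition}

The two expressions in \eqref{E:Psi} agree because $Q=n_-n_+l$. Together with \eqref{E:S}, they show that $\Psi$ takes values in $\cS$.

\begin{lemma}\label{L:flow}
Consider the flow of a class function, and write $e^{-tZ(\Lambda)}=ha$ with $h\in T$ and $a\in A$. At time $t$, the solution starting from $\Psi(X,b)$ is $\Psi(aXa^{-1},h^{-1}bh)$.
\end{lemma}

\begin{proof}
The new pair has the same $\Lambda$, with $n_+$ and $n_-$ replaced by $an_+a^{-1}$ and $h^{-1}n_-h$. Let $Q_1,l_1$ be its factors. For $g=\Psi(X,b)$, the equivariance of $Z$ and the relation $n_-^{-1}Q=n_+l$ give
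$$
e^{-tZ(g)}=Q^{-1}n_-\,ha\,n_+l=Q^{-1}h\,(Q_1l_1^{-1})\,al .
$$
So $Q(t)=Q^{-1}hQ_1$ in \eqref{E:flow}, and $g(t)=Q_1^{-1}\tau\,(h^{-1}bh)\,Q_1$.
\end{proof}

Given positive numbers $\epsilon=(\epsilon_p)$, one for each simple root, choose $a_\epsilon\in A$ with $\chi_p(a_\epsilon)=\epsilon_p$. Conjugating $X(\theta,r)$ by $a_\epsilon$ amounts to the shift
$$
S_\epsilon:\ r_k\mapsto r_k+\log\epsilon_{i_k},\qquad\text{$\theta$ and $b$ unchanged}.
$$
On the part of $\cS$ where no $\alpha_k$ vanishes, we also have the coordinates
$$
\Gamma(Ub)=\bigl((\arg\alpha_k)_k,\ (\log\rho_{\alpha_k})_k,\ b\bigr).
$$
The main step is to show that $\Gamma$ and $\Psi$ are asymptotically inverse to one another.

\begin{lemma}\label{L:asym}
Near any point $(\theta,r,b)$ in the domain of $\Psi$, the map
$$
F_\epsilon=S_\epsilon^{-1}\circ\Gamma\circ\Psi\circ S_\epsilon
$$
is defined for all small $\epsilon$. It extends smoothly in all variables to $\epsilon=0$, and $F_0$ is the identity.
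\end{lemma}

\begin{proof}
Write $a=a_\epsilon$ and $X=X(\theta,r)$. Conjugation by $a$ scales each positive root subgroup by a non-constant monomial in $\epsilon$. Hence $an_+a^{-1}$ extends smoothly to all real $\epsilon$, with value $1$ at $\epsilon=0$. Likewise, $(\epsilon,l)\mapsto a^{-1}la$ extends smoothly for $l\in\LL$, with values in $\LL$ and value $[l]$ at $\epsilon=0$.

Factor $n_-\,an_+a^{-1}=Q_\epsilon l_\epsilon^{-1}$ and write
$$
\Psi(aXa^{-1},b)=Q_\epsilon^{-1}\tau b\,Q_\epsilon=U_\epsilon b_\epsilon,\qquad U_\epsilon\in K,\ b_\epsilon\in\cO .
$$
All these factors are smooth at $\epsilon=0$, where $Q_0=1$, $l_0=n_-^{-1}$, and $b_0=b$. The second formula in \eqref{E:Psi} gives
$$
\tilde U_\epsilon:=a^{-1}U_\epsilon a=\bigl(a^{-1}l_\epsilon^{-1}a\bigr)\,X\,\bigl(a^{-1}[b]\,l_\epsilon b_\epsilon^{-1}a\bigr).
$$
So $\tilde U_\epsilon$ extends smoothly, with values in $\LL\dot w\LL$, and $\tilde U_0=X$.

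Now take the point of $\Sigma$ with coefficients $\alpha_k=e^{i\theta_k'}(1-\epsilon_{i_k}^2e^{2r_k'})^{1/2}$ and conjugate it in the same way. The result is
$$
X_\epsilon(\theta',r')=\prod_{k=1}^{\ell}\iota_{i_k}\begin{bmatrix}\bar\alpha_k&e^{r_k'}\\-\epsilon_{i_k}^2e^{r_k'}&\alpha_k\end{bmatrix}\cdot D .
$$
This too is smooth near $\epsilon=0$, with values in $\LL\dot w\LL$, and $X_0(\theta',r')=X(\theta',r')$. By Lemma~\ref{L:M} and the implicit function theorem, the equation
$$
X_\epsilon(\theta',r')B_-=\tilde U_\epsilon B_-\quad\text{in }\cY
$$
has a solution $(\theta',r')$ that is smooth in $(\epsilon,\theta,r,b)$ and equals $(\theta,r)$ at $\epsilon=0$. The projection $\Sigma\to\cY$ is injective. So for positive $\epsilon$, these $\alpha_k$ are the coefficients of $U_\epsilon$. That is, $F_\epsilon(\theta,r,b)=(\theta',r',b_\epsilon)$.
\end{proof}

The finite group $W_J$ acts effectively on $T_JD$ by isometries. Choose an open set $\cT\subseteq T_JD$ whose translates are disjoint and cover all but a null set, for example a Dirichlet domain. For matrices, this is simply a rule for ordering the eigenvalues.

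\begin{theorem}\label{T:wave}
Suppose that $\cS$ contains a regular element. Then
\begin{equation}\label{E:sigma}
\Psi^*\omega_\cS=\sum_{k=1}^\ell\kappa_{i_k}\,d\theta_k\wedge dr_k+\omega_\cO ,
\end{equation}
and $\Psi$ is a symplectomorphism of
$$
\{(\theta,r,b)\in\TT^\ell\times\R^\ell\times\cO:\ \tau(\theta)\in\cT\text{ and }\tau(\theta)[b]\text{ is regular}\}
$$
onto an open subset of full measure in $\cS$. This subset is invariant under the flows of all class functions.
\end{theorem}

\begin{proof}
\emph{The form.} Let $\sigma$ denote the right side of \eqref{E:sigma}, and work near a point with $\Lambda=\Lambda_0$. As $\Lambda_0$ is regular, the function
$$
\Lambda\mapsto-\bigl\langle\log a_\epsilon,\log(\Lambda\Lambda_0^{-1})\bigr\rangle
$$
extends to a smooth class function near the conjugacy class of $\Lambda_0$. It has $Z(\Lambda)=-\log a_\epsilon$. By Lemma~\ref{L:flow}, $\Psi\circ S_\epsilon$ is $\Psi$ followed by the time-one map of this Hamiltonian. Hence $S_\epsilon^*\Psi^*\omega_\cS=\Psi^*\omega_\cS$. Also $\omega_\cS=\Gamma^*\sigma$ by \eqref{E:S}, and $S_\epsilon^*\sigma=\sigma$. Therefore
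$$
\Psi^*\omega_\cS=(\Gamma\circ\Psi\circ S_\epsilon)^*\sigma=F_\epsilon^*\sigma .
$$
Letting $\epsilon\to0$ and using Lemma~\ref{L:asym} proves \eqref{E:sigma}. In particular, $\Psi$ is a local diffeomorphism. The invariance of the image follows from Lemma~\ref{L:flow}.

\emph{Injectivity.} Let $\mathcal P=B_-W_JB_-$. This parabolic subgroup contains $\cS$, and it contains $n_+$ because $X[b]$ lies in its Levi factor. Thus $\Psi=(n_+l)^{-1}\Lambda(n_+l)$ is conjugate to $\Lambda$ within $\mathcal P$. If two points have the same image, their $\Lambda$'s are therefore conjugate under $W_J$, and so are equal by the choice of $\cT$. Hence $n_+'l'=hn_+l$ for some $h\in H$. Equivalently, $(n_-')^{-1}Q'=hn_-^{-1}Q$. Uniqueness in $N_-AK$ gives $h\in T$, and then uniqueness in $N_+T\LL$ gives $h=1$. It follows that $n_\pm'=n_\pm$, so the two points coincide.

\emph{Full measure.} The regular elements form a Zariski open set, and $\cS$ is connected and real analytic. So almost every $g\in\cS$ is regular. For such $g$, choose any representation $g=v^{-1}\Lambda v$ with $v\in\mathcal P$ and $\Lambda\in H$. The natural homomorphism $\mathcal P\to T/T_J$ is trivial on $\LL$ and on $g_p(0)$ for $p\in J$. So the $T$-component $\tau$ of $\Lambda$ lies in $T_JD$.

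We are free to multiply $v$ on the left by $H$. By the Bruhat and Iwasawa decompositions, we can therefore arrange that
$$
v=\dot u\,n_+l=n_-^{-1}Q,\qquad n_+\in N_+\cap u^{-1}N_+u .
$$
Here $u\in W_J$ has a fixed representative $\dot u\in K$, while $l\in\LL$, $n_-\in N_-$, and $Q\in K$. Then
\begin{align*}
lgl^{-1}&=n_+^{-1}(\dot u^{-1}\Lambda\dot u)n_+\in XA&&\text{with } X\in\cM\cap T(N_+\cap u^{-1}N_+u),\\
QgQ^{-1}&=n_-\Lambda n_-^{-1}=\tau b&&\text{with } b\in\cO .
\end{align*}
For fixed $u$, these formulae and $n_-\dot un_+=Ql^{-1}$ recover $\Lambda$, $n_\pm$, and $g$ from $(X,b)$. As in Definition~\ref{D:Psi}, they define a smooth map from an open subset of $\cM\times\cO$ into $\cS$. For $u=1$, this map is $\Psi$. The two manifolds have the same dimension, so null sets go to null sets.

By Lemma~\ref{L:M}, for almost every $g$ and \emph{every} choice of $\Lambda$, we therefore have $u=1$, $X=X(\theta,r)$, and $\tau(\theta)$ in a translate of $\cT$. One of these choices has $\tau(\theta)\in\cT$.
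\end{proof}

\section{Ablowitz--Ladik: Integrability and Scattering.}\label{s6}

We first remove the regularity hypothesis in the two cases of interest.

\begin{theorem}\label{T:compact}
Let $\Sigma$ be any symplectic leaf of a compact connected Lie group with its standard bracket. An open subset of full measure in $\Sigma$ is symplectomorphic to $\mathcal V\times\R^\ell$, with $\mathcal V\subseteq\TT^\ell$ open and form $\sum\kappa_{i_k}d\theta_k\wedge dr_k$. In these coordinates, every class function depends on $\theta$ alone.
\end{theorem}

\begin{proof}
Replace $K$ by the subgroup generated by $T$ and the $\iota_p(SU(2))$ with $p\in J$. By \eqref{E:genleaf}, this changes neither $\Sigma$ nor its form, and class functions restrict to class functions. Now $J$ contains every simple root, so a generic element of $T_JD$ is regular. Hence $\Psi$ has non-empty domain and $\Sigma$ contains a regular element. Apply Theorem~\ref{T:wave} with $\cO=\{1\}$, and note that $\Psi=Q^{-1}\tau(\theta)Q$.
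\end{proof}

\begin{theorem}\label{T:all}
The Ablowitz--Ladik hierarchy is Liouville integrable on every symplectic leaf of the Gelfand--Dikij bracket on $GL(n,\Cx)$.
\end{theorem}

\begin{proof}
If $\cO$ consists of a scalar matrix, the leaf is a multiple of a unitary one and Theorem~\ref{T:normal} applies. Otherwise, we use Horn's theorem \cite{Horn}: as $b$ runs over $\cO$, $\log[b]$ fills the convex hull of the permutations of the logarithms of the singular values. So $[b]$ has distinct entries for some $b$. The corresponding $\Psi(\theta,r,b)$ is regular, and Theorem~\ref{T:wave} applies. In its coordinates, the Hamiltonians are $\Im\tr f(\tau(\theta)[b])$.

It remains to supplement $\theta_1,\ldots,\theta_\ell$ by a complete commuting family on $\cO$ that determines $[b]$. The Gelfand--Tsetlin family does this. Let $b_k$ be the upper left $k\times k$ corner of $b$. From \eqref{E:GD}, the map $b\mapsto b_k$ from $\LL(n)$ to $\LL(k)$ is Poisson. The coefficients of $\det(z-b_kb_k^\dagger)$ are Casimirs on $\LL(k)$, so these coefficients, for all $k$, commute with one another. They determine $[b]$ through the numbers $\det b_k$. Lastly, $b\mapsto bb^\dagger$ identifies $\cO$ with a conjugacy class of Hermitian matrices, whose corners are the $b_kb_k^\dagger$. On any such class, the eigenvalues of the corners provide $\frac12\dim\cO$ independent functions \cite{GuS}.
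\end{proof}

The coordinates $(\theta,r)$ can be read off from the long-time behaviour. For the CMV leaf, the following asymptotics are those of \cite[\S7]{KN}.

\begin{theorem}\label{T:scat}
Let $\Sigma$ be an irreducible leaf of $\U(n)$, with coordinates \eqref{E:genleaf}. For almost every $U\in\Sigma$ the following holds. Let $f$ be a polynomial for which the numbers $\lambda_j=2\Re[z_jf'(z_j)]$ are distinct, where $z_j$ are the eigenvalues of $U$. Order them so that $\lambda_1>\cdots>\lambda_n$. There is a unique $(\theta,r)$ with $\Psi(\theta,r,1)=U$ and $\tau(\theta)=\diag(z_1,\ldots,z_n)$. Under the flow of $\Im\tr f$,
\begin{align*}
\alpha_k(t)&=e^{i\theta_k}+O(e^{-ct}),\\
\log\rho_{\alpha_k(t)}&=r_k-\tfrac12(\lambda_{i_k}-\lambda_{i_k+1})\,t+O(e^{-ct})
\end{align*}
as $t\to+\infty$, where $c=\frac12\min_j(\lambda_j-\lambda_{j+1})$.

The same holds as $t\to-\infty$, with errors $O(e^{-c|t|})$, for the reversed order and the corresponding $(\theta',r')$. The scattering map is symplectic. It is determined by $w_0n_+\in T\,n_+'\,\LL$, where $w_0$ is the order-reversing permutation.
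\end{theorem}

\begin{proof}
Existence and uniqueness for every ordering follow by applying Theorem~\ref{T:wave} to each translate of $\cT$. Here $Z(\Lambda)=\Lambda f'(\Lambda)$. So by Lemma~\ref{L:flow}, the flow is $S_\epsilon$ with $\epsilon_p=e^{-(\lambda_p-\lambda_{p+1})t/2}$, and the asymptotics follow from Lemma~\ref{L:asym}. Both $(\theta,r)$ and $(\theta',r')$ are canonical by \eqref{E:sigma}. Finally, $Q=n_+l$ and $Q'=n_+'l'$ diagonalize $U$ in opposite orders, so $w_0Q\in TQ'$.
\end{proof}

\section{The Exceptional Set.}\label{s7}

Let $\Sigma$ be an irreducible leaf of $\U(n)$. If $\ell=n-1$, then $\Sigma^\circ=\Sigma$. In every other case, something must be removed.

\begin{prop}
If $\ell\geq n$, then $\Sigma$ contains a matrix for which $e_1$ is not cyclic. If also $n\geq4$, then $\Sigma$ contains a point at which the vector fields of the hierarchy span fewer than $n-1$ dimensions.
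\end{prop}

\begin{proof}
Each step \eqref{E:step} maps a leaf onto a set containing a whole leaf, and preserves both the spectrum and the spectral measure. So we may pass to the last step of type B, where $\ell=n$, and take $\gamma=\overline{\beta'}$. Then $U'=\Pi D'$, where $\Pi$ uses each index other than $p$ once. Thus $U'$ is block diagonal and $e_1$ is not cyclic.

By the case $m=0$ of Theorem~\ref{T:normal}, the two blocks independently take all simple spectra with their given determinants. If $n\geq4$, we can arrange a common eigenvalue, so $\Sigma$ contains a matrix with at most $n-1$ distinct eigenvalues. By \eqref{E:flow}, the vector field of $\Im\tr f$ at a unitary matrix depends only on the values of $\Re[zf'(z)]$ on the spectrum, modulo constants. The span there has dimension at most $n-2$.
\end{proof}

For Liouville integrability, on the other hand, nothing need be removed if we give up rationality. The device of patching integrals over small balls is due to Bolsinov and Jovanovi\'c \cite{BJ}. As our orbits are not compact, we must first check that they do not accumulate elsewhere in the leaf.

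\begin{prop}
On every leaf of $\U(n)$, the hierarchy has $\ell$ commuting integrals that are smooth on the whole leaf and independent on a dense open set.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is irreducible. Write $U=Q^{-1}\Lambda Q$ with $Q$ unitary and $\Lambda$ diagonal. By \eqref{E:flow}, the hierarchy replaces $Q$ by the unitary $Q'$ with $aQ\in Q'\LL$, where $a$ is any positive diagonal matrix of determinant one. Let $\Sigma^\bullet\subseteq\Sigma^\circ$ be the set where, for each $k$, all $k\times k$ minors in the last $k$ columns of $Q$ are non-zero. It is open and invariant. It is dense because, by Theorem~\ref{T:wave}, almost every $U$ has $Q\in TN_+\LL$ for every ordering of the eigenvalues.

We claim that the union of the orbits through a compact subset of $\Sigma^\bullet$ is closed in $\Sigma$. Consider a convergent sequence in this union, with corresponding matrices $a_\nu$. If these are bounded, the limit lies in the union. If not, then along a subsequence there is a set $I$ of some size $0<k<n$ such that the ratio of any other $k$-fold product of entries of $a_\nu$ to the product over $I$ tends to zero. The minors of $Q_\nu$ stay away from zero, so the span of the last $k$ columns of $Q_\nu'$ tends to the coordinate subspace indexed by $I$. The limit matrix is therefore block diagonal, and does not lie in $\Sigma$.

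Isospectral sets of CMV matrices are single orbits \cite[\S6]{KN}. So by Theorem~\ref{T:normal}, the orbits in $\Sigma^\circ$ are labelled by $(s,\varphi,q)$, where $s$ denotes local coordinates for the spectrum. Choose countably many disjoint open coordinate balls whose union is dense and whose closures lie in the image of $\Sigma^\bullet$. In a ball with centre $(s^0,\varphi^0,q^0)$ and radius $\varepsilon$, put
$$
y_k=(\varphi_k-\varphi_k^0)^2+(q_k-q_k^0)^2,\qquad
I_k=y_k\exp\Bigl(\frac{-1}{\varepsilon^2-|s-s^0|^2-\sum_j y_j}\Bigr).
$$
By the claim, $I_k$ extends by zero to a smooth function on $\Sigma$. Over the ball, $I_1,\ldots,I_m$ commute with one another and with $s$. Together with $s$ they are independent on a dense set, since $\det(\partial I/\partial y)$ is analytic and is non-zero at $y=0$.

For each $k$, sum the $I_k$ over all balls, with positive weights small enough for convergence in $C^\infty(\Sigma)$. These $m$ sums and $n-1$ independent traces are the required integrals.
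\end{proof}

\begin{remark}
We do not know whether the integrals can always be chosen real analytic on the whole leaf. Nor do we claim rational integrals in Theorems~\ref{T:compact} and~\ref{T:all}, where the construction uses an ordering of the eigenvalues.
\end{remark}

\end{document}
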